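\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\PTS}{\textsf{PTS}}
\newcommand{\PTSC}{\textsf{PTSC}}
\newcommand{\rn}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Piwf}{\ensuremath{\Pi\mathsf{wf}}}
\newcommand{\PiR}{\ensuremath{\Pi\mathsf{R}}}
\newcommand{\PiL}{\ensuremath{\Pi\mathsf{L}}}
\newcommand{\el}{[\,]}
\newcommand{\es}[2]{\langle #1/#2\rangle}
\newcommand{\ms}[2]{\{#1/#2\}}
\newcommand{\emb}[1]{\lceil #1\rceil}
\newcommand{\pr}[1]{\lvert #1\rvert}
\newcommand{\Pz}{\mathcal{P}}
\newcommand{\wf}{\ \mathsf{wf}}
\newcommand{\conv}{\leftrightarrow^{*}}
\newcommand{\vp}{\vdash_{\mathsf{PTS}}}
\newcommand{\vs}{\vdash^{+}}
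\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\rul}[3]{\dfrac{#1}{#2}\,{\scriptstyle #3}}

\title{A Short Proof of the Correspondence between\\
Pure Type Sequent Calculi and Pure Type Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lengrand, Dyckhoff and McKinna proved that every \emph{Pure Type Sequent
Calculus} (\PTSC) is logically equivalent to the \emph{Pure Type System}
(\PTS) with the same specification, and that one is strongly normalising
exactly when the other is. Their proof goes through confluence, Subject
Reduction and a labelled lexicographic path ordering. We prove the same
theorem, for arbitrary specifications, with none of these.
Normalisation rests on one untyped fact, proved by induction on four
natural numbers: an expression is strongly normalising as soon as its
immediate sub-expressions and the $\lambda$-term it denotes are.
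Type preservation, in both directions, rests on one substitution lemma
for \PTS. The proof is self-contained.
\end{abstract}

\section*{Introduction}

\emph{Pure Type Systems}~\cite{Bar92} describe a large family of typed
$\lambda$-calculi by a single set of natural deduction rules.
\emph{Pure Type Sequent Calculi}~\cite{LDM06,LDM11} recast these rules in
the focused sequent calculus of Herbelin~\cite{Her94}, which is better
suited to proof-search. Their terms have explicit substitutions and lists
of arguments, and are normalised by local cut-elimination steps.

The change of formalism is justified by the correspondence theorem
of~\cite[Section~4]{LDM11}: typing is preserved by translations in both
directions, and a \PTSC{} is strongly normalising if and only if its
\PTS{} is. This theorem is our subject. As there, it concerns terms
without meta-variables, and the specification is subject to no condition.

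The proof in~\cite{LDM11} has several layers. A path ordering shows that
the auxiliary reduction rules terminate. This is used to prove confluence,
which is used in turn, with weakening, thinning and generation lemmas, to
prove Subject Reduction. Every sub-term of every reduct of a typed term is
then known to be typable, and so can be labelled by a strongly normalising
$\lambda$-term. A second path ordering, on an infinite labelled signature,
concludes.

Two observations remove these layers. The first is that reducts need not
be typed or labelled. Theorem~\ref{th:key} below passes from the strong
normalisation of the immediate sub-expressions of an expression to that of
the expression itself, so it can be applied rule by rule along the
\emph{original} typing derivation. The second is that no admissible rule
of \PTSC{} is needed to translate \PTS{} derivations, provided these record
the sorts of the types of variables and applications. The lemma that
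supplies this information also handles the translation in the other
direction. The two proofs compare as follows:

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Ingredient & \cite{LDM11} & This paper\\\hline
Termination of the auxiliary rules & path ordering & not needed\\
Confluence of \PTSC{} and of \PTS & used & not needed\\
Weakening, thinning, generation for \PTSC & used & not needed\\
Subject Reduction for \PTSC & used & not needed\\
Meta-theory of \PTS & quoted & proved in Section~\ref{sec:typing}\\
Final termination argument & labelled path ordering & induction on $\mathbb N^4$\\
\hline
\end{tabular}
\end{center}

Several ideas come from earlier work. Measuring each sub-term by the
$\beta$-reductions of the $\lambda$-term it denotes is due to Bloo and
Geuvers~\cite{BG99}, and Theorem~\ref{th:key} is a local form of their
criterion, for Herbelin's syntax. Its proof follows the pattern of the
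direct well-foundedness proofs for path orderings by Buchholz~\cite{Buc95}
and Goubault-Larrecq~\cite{Gou01}; we run that pattern on the reduction
relation itself, so that no ordering or encoding has to be defined.
Kikuchi~\cite{Kik07} also gives direct inductive normalisation proofs for
explicit substitutions. Arguments by minimal
counterexample~\cite{BBLR96}, including Lengrand's for Herbelin's
calculus~\cite{Len05}, differ from ours in relying on a separate
termination proof for the substitution rules. Expanding substitutions
into redexes~\cite{Pol06} does not apply here, since a \PTS{} may lack the
product needed to type the redex.

On the typed side, Bloo~\cite{Blo01} proved the analogous normalisation
theorem for natural deduction with explicit substitutions, in a system
where Subject Reduction fails in general. The extra premiss that we put on
the application rule is used by Urciuoli~\cite{Urc25} to untangle the
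meta-theory of \PTS, and treating weakening and substitution together is
in the spirit of Goguen and McKinna~\cite{GM97}. What we contribute is the
resulting short route to the correspondence theorem.

Section~\ref{sec:syntax} recalls the syntax and reduction rules.
Section~\ref{sec:norm} defines the translations and proves the untyped
normalisation theorem. Section~\ref{sec:typing} gives the typing rules and
the substitution lemma. Section~\ref{sec:corr} proves the correspondence.

\section{Syntax and operational semantics}\label{sec:syntax}

\subsection{Syntax}

Fix a set $\mathcal S$ of \emph{sorts} $s,s',\ldots$ and an infinite set of
variables.

\begin{defi}[Expressions]
The \emph{terms} and \emph{lists} of \PTSC{} are given by
\[
\begin{array}{rcl}
M,N,P,A,B,C,D&::=&s\mid \Pi x^A.B\mid\lambda x^A.M\mid x\;l\mid M\;l\mid\es PxM\\
l,l'&::=&\el\mid M\cdot l\mid l@l'\mid\es Pxl
\end{array}
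\]
An \emph{expression} $E,F$ is a term or a list, and its \emph{parts} are
its immediate sub-expressions. A variable is not an expression, so the
only part of $x\;l$ is $l$. An expression $\es PxF$ is called a
\emph{closure}; it binds $x$ in $F$.
\end{defi}

The terms of \PTS, or \emph{$\lambda$-terms}, are given by
\[
t,u,v,T,U,V::=x\mid s\mid\Pi x^U.T\mid\lambda x^U.t\mid t\;u .
\]
Both syntaxes are taken up to renaming of bound variables. We write
$t\sigma$ for the result of a simultaneous capture-avoiding substitution
$\sigma$, and $\ms ux$ for the substitution of $u$ for $x$.

\subsection{Operational semantics}

Reduction $\to$ on expressions is the contextual closure of the rules in
Fig.~\ref{fig:red}, with the usual conditions against capture, and $\conv$
is the equivalence it generates. Reduction $\to_\beta$ on $\lambda$-terms
is the contextual closure of $(\lambda x^U.t)\;u\to_\beta t\ms ux$, and
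$=_\beta$ is the equivalence it generates. Both reductions act inside type
annotations. We abbreviate `strongly normalising' to SN.

\begin{figure}[ht]
\[
\begin{array}{ll@{\qquad}ll}
\rn B&(\lambda x^A.M)\;(N\cdot l)\to(\es NxM)\;l
 &\rn{C1}&\es Py\lambda x^A.M\to\lambda x^{\es PyA}.\es PyM\\
\rn{B1}&M\;\el\to M
 &\rn{C2}&\es Py(y\;l)\to P\;\es Pyl\\
\rn{B2}&(x\;l)\;l'\to x\;(l@l')
 &\rn{C3}&\es Py(x\;l)\to x\;\es Pyl\quad(x\neq y)\\
\rn{B3}&(M\;l)\;l'\to M\;(l@l')
 &\rn{C4}&\es Py(M\;l)\to(\es PyM)\;\es Pyl\\
\rn{A1}&(M\cdot l)@l'\to M\cdot(l@l')
 &\rn{C5}&\es Py\Pi x^A.B\to\Pi x^{\es PyA}.\es PyB\\
\rn{A2}&\el@l\to l
 &\rn{C6}&\es Pys\to s\\
\rn{A3}&(l_0@l)@l'\to l_0@(l@l')
 &\rn{D1}&\es Py\el\to\el\\
\rn{A4}&l@\el\to l
 &\rn{D2}&\es Py(M\cdot l)\to(\es PyM)\cdot(\es Pyl)\\
&&\rn{D3}&\es Py(l@l')\to(\es Pyl)@(\es Pyl')
\end{array}
\]
\caption{Reduction rules of \PTSC}\label{fig:red}
\end{figure}

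\section{$\lambda$-terms and Normalisation}\label{sec:norm}

Nothing in this section involves typing.

\begin{defi}[Translations]
The \emph{projection} $\pr E$ of a term is a $\lambda$-term, and that of a
list is a finite sequence of $\lambda$-terms. Writing $t\;\vec u$ for
$t\;u_1\ldots u_n$, $\varepsilon$ for the empty sequence and a comma for
concatenation, we set
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\pr s=s&\pr{\Pi x^A.B}=\Pi x^{\pr A}.\pr B&\pr{\lambda x^A.M}=\lambda x^{\pr A}.\pr M\\
\pr{x\;l}=x\;\pr l&\pr{M\;l}=\pr M\;\pr l&\pr{\es PxF}=\pr F\ms{\pr P}x\\
\pr{\el}=\varepsilon&\pr{M\cdot l}=\pr M,\pr l&\pr{l@l'}=\pr l,\pr{l'}
\end{array}
\]
The \emph{embedding} $\emb t$ of a $\lambda$-term is the term defined by
\[
\begin{array}{c}
\emb x=x\;\el\qquad\emb s=s\qquad\emb{t\;u}=\emb t\;(\emb u\cdot\el)\\[2pt]
\emb{\Pi x^U.T}=\Pi x^{\emb U}.\emb T\qquad
\emb{\lambda x^U.t}=\lambda x^{\emb U}.\emb t
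\end{array}
\]
\end{defi}

On terms, the projection is the translation $\mathcal B$ of~\cite{LDM11}.
The embedding is Gentzen's~\cite{Gen35}, and clearly $\pr{\emb t}=t$.
A $\beta$-step on a sequence means a $\beta$-step on one of its members.

\begin{lem}[Simulation of \PTSC]\label{lem:proj}
If $E\to E'$ then $\pr E\to_\beta^*\pr{E'}$. If the step is rule \rn B at
the root, then $\pr E\to_\beta\pr{E'}$.
\end{lem}
\begin{proof}
Rule \rn B projects to
$(\lambda x^{\pr A}.\pr M)\;\pr N\;\pr l\to_\beta\pr M\ms{\pr N}x\;\pr l$.
The two sides of any other rule have equal projections: by the laws of
concatenation for \rn{A1}--\rn{A4} and \rn{B1}--\rn{B3}, and by the
definition of substitution for the rest. Steps below the root follow by
induction, since each clause of the projection is compatible with
$\to_\beta^*$.
\end{proof}

\begin{lem}[Simulation of \PTS]\label{lem:emb}
We have $\es{\emb u}x\emb t\to^*\emb{t\ms ux}$. If $t\to_\beta t'$ then
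$\emb t\to^+\emb{t'}$.
\end{lem}
\begin{proof}
The first claim is by induction on $t$. Use \rn{C2}, \rn{D1}, \rn{B1} for
$x$; \rn{C3}, \rn{D1} for another variable; \rn{C4}, \rn{D2}, \rn{D1} for an
application; and \rn{C6}, \rn{C5}, \rn{C1} for a sort, a product and an
abstraction respectively. Hence
\[
\emb{(\lambda x^U.t)\;u}\to(\es{\emb u}x\emb t)\;\el\to\es{\emb u}x\emb t
\to^*\emb{t\ms ux},
\]
and the second claim follows because the embedding is compositional.
\end{proof}

We now need two measures. Both reductions are finitely branching, so by
K\"onig's lemma an SN object has a finite reduction tree.
\begin{itemize}
\item Let $h(E)\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths
of the $\beta$-reductions from $\pr E$. It is finite exactly when $\pr E$
is SN, and by Lemma~\ref{lem:proj} reduction does not increase it. If $E$
is not a closure, the projection of each part occurs within $\pr E$, so
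\begin{equation}\label{eq:star}
h(F)\le h(E)\quad\text{whenever $F$ is a part of $E$ and $E$ is not a closure.}
\tag{$*$}
\end{equation}
\item For $F$ SN, let $w(F)\in\mathbb N$ be the sum of the sizes of the
expressions at all nodes of its reduction tree. If $F'$ is a one-step
reduct of $F$ or a part of $F$, then $F'$ is SN and $w(F')<w(F)$. Indeed,
the tree of a reduct is a proper subtree of that of $F$, and the tree of a
part embeds in that of $F$ with a larger expression at each node.
\end{itemize}

\begin{thm}[Local criterion]\label{th:key}
If the parts of $E$ are SN and $\pr E$ is SN, then $E$ is SN.
\end{thm}
\begin{proof}
Call an expression \emph{active} if it has one of the forms $M\;l$, $l@l'$,
$\es PxF$, and \emph{inert} otherwise. An inert expression keeps its outer
constructor under reduction and is never a redex, so it is SN as soon as
its parts are.

For active $E$, let $(E_1,E_2)$ be $(M,l)$, $(l,l')$ or $(F,P)$
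respectively. Let $k(E)$ be $1$ if $E$ is a closure and $0$ otherwise. We
argue by lexicographic induction on
\[
\mu(E)=\bigl(h(E),\ k(E),\ w(E_1),\ w(E_2)\bigr)\in\mathbb N^4 .
\]
We may thus use the following: \emph{an expression whose parts are SN is
itself SN if it is inert or has measure below $\mu(E)$.} It suffices to
show that every one-step reduct $E'$ of $E$ is SN. In all cases
$h(E')\le h(E)$.

\begin{enumerate}
\item \emph{The step is inside a part.} The parts of $E'$ are SN and $k$ is
unchanged. One of $w(E_1)$, $w(E_2)$ decreases and the other is unchanged.
So $\mu(E')<\mu(E)$.

\item \emph{Rules \rn{B1}, \rn{A2}, \rn{A4}, \rn{C6}, \rn{D1}.}
Here $E'$ is a part of $E$.

\item \emph{Rules \rn{B2}, \rn{B3}, \rn{A1}, \rn{A3}.} The reduct is not a
closure and has a part $l@l'$, where $l$ is a part of $E_1$ and $l'=E_2$.
By~\eqref{eq:star}, $h(l@l')\le h(E)$. Also $k(l@l')=0$ and $w(l)<w(E_1)$,
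so $l@l'$ is SN. The other part of $E'$, if there is one, is a part of
$E_1$ and hence SN. Now $E'$ is inert (\rn{B2}, \rn{A1}), or else $k(E')=0$
and $w(E'_1)<w(E_1)$ (\rn{B3}, \rn{A3}). So $E'$ is SN.

\item \emph{Rules \rn{C1}--\rn{C5}, \rn{D2}, \rn{D3}.} Here $E=\es PyF$ and
$E'$ is not a closure. Each part of $E'$ is either $P$, which is SN, or a
closure $\es Py{F'}$ with $F'$ a part of $F$. Such a closure is SN, since
$h(\es Py{F'})\le h(E)$ by~\eqref{eq:star}, $k$ is unchanged and
$w(F')<w(F)$. Now $E'$ is inert, or else $k(E')=0<k(E)$. So $E'$ is SN.

\item \emph{Rule \rn B.} Here $E'=(\es NxM)\;l$, where $M$, $N$ and $l$ are
parts of parts of $E$ and hence SN. By~\eqref{eq:star} and
Lemma~\ref{lem:proj}, $h(\es NxM)\le h(E')<h(E)$. So $\es NxM$ is SN, and
then so is $E'$.\qedhere
\end{enumerate}
\end{proof}

\section{Typing systems and properties}\label{sec:typing}

A \emph{specification} consists of $\mathcal S$ with sets
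$\mathcal A\subseteq\mathcal S^2$ and $\mathcal R\subseteq\mathcal S^3$.
We fix an arbitrary one. An \emph{environment} is a list of declarations
$x:U$ (in \PTS) or $x:A$ (in \PTSC). We write $\Gamma\subseteq\Delta$ when
each declaration of $\Gamma$ occurs in $\Delta$. The two translations and
$\es Px$ are applied to an environment by applying them to each of its
types. In \PTSC, $\Gamma\sqsubseteq\Delta$ means that each $(x:A)\in\Gamma$
is matched by some $(x:B)\in\Delta$ with $A\conv B$.

The \PTS{} is defined by Fig.~\ref{fig:pts}; we write $\vp$ for its
derivable typings. The \PTSC{} has statements $\Gamma\wf$,
$\Gamma\vdash M:A$ and $\Gamma;B\vdash l:C$. Its rules are the six
\emph{shared} rules of Fig.~\ref{fig:pts}, read with \PTSC{} terms and with
$\conv$ for $=_\beta$, and the rules of Fig.~\ref{fig:ptsc}. These are the
systems of~\cite{LDM11}. Either system is \emph{strongly normalising} if
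all its typable terms are SN.

\begin{figure}[ht]
\small
\[
\begin{array}{|c|}
\hline\\[-6pt]
\rul{}{\emptyset\wf}{\rn{empty}}\qquad
\rul{\Gamma\vdash U:s\quad x\notin\Dom(\Gamma)}{\Gamma,x:U\wf}{\rn{extend}}\qquad
\rul{\Gamma\wf\quad(s,s')\in\mathcal A}{\Gamma\vdash s:s'}{\rn{sorted}}\\[14pt]
\rul{\Gamma\vdash U:s_1\quad\Gamma,x:U\vdash T:s_2\quad(s_1,s_2,s_3)\in\mathcal R}
    {\Gamma\vdash\Pi x^U.T:s_3}{\Piwf}\\[14pt]
\rul{\Gamma\vdash\Pi x^U.T:s\quad\Gamma,x:U\vdash t:T}
    {\Gamma\vdash\lambda x^U.t:\Pi x^U.T}{\PiR}\qquad
\rul{\Gamma\vdash t:U\quad\Gamma\vdash T:s\quad U=_\beta T}
    {\Gamma\vdash t:T}{\rn{conv}_R}\\[12pt]
\hline\\[-6pt]
\rul{\Gamma\wf\quad(x:T)\in\Gamma}{\Gamma\vdash x:T}{\rn{var}}\qquad
\rul{\Gamma\vdash t:\Pi x^U.T\quad\Gamma\vdash u:U}
    {\Gamma\vdash t\;u:T\ms ux}{\rn{app}}\\[12pt]
\hline
\end{array}
\]
\caption{Typing rules of \PTS, with the shared rules above the line}
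\label{fig:pts}
\end{figure}

\begin{figure}[ht]
\small
\[
\begin{array}{|c|}
\hline\\[-6pt]
\rul{\Gamma;A\vdash l:B\quad(x:A)\in\Gamma}{\Gamma\vdash x\;l:B}{\rn{Select}}\qquad
\rul{\Gamma\vdash A:s}{\Gamma;A\vdash\el:A}{\rn{axiom}}\\[14pt]
\rul{\Gamma\vdash\Pi x^A.B:s\quad\Gamma\vdash M:A\quad\Gamma;\es MxB\vdash l:C}
    {\Gamma;\Pi x^A.B\vdash M\cdot l:C}{\PiL}\\[14pt]
\rul{\Gamma;C\vdash l:A\quad\Gamma\vdash B:s\quad A\conv B}
    {\Gamma;C\vdash l:B}{\rn{conv}'_R}\qquad
\rul{\Gamma;A\vdash l:C\quad\Gamma\vdash B:s\quad A\conv B}
    {\Gamma;B\vdash l:C}{\rn{conv}_L}\\[14pt]
\rul{\Gamma;C\vdash l:A\quad\Gamma;A\vdash l':B}{\Gamma;C\vdash l@l':B}{\rn{Cut}_1}\qquad
\rul{\Gamma\vdash M:A\quad\Gamma;A\vdash l:B}{\Gamma\vdash M\;l:B}{\rn{Cut}_3}\\[14pt]
\rul{\Gamma\vdash P:A\quad\Gamma,x:A,\Delta;B\vdash l:C\quad
     \Gamma,\es Px\Delta\sqsubseteq\Delta'\quad\Delta'\wf}
    {\Delta';\es PxB\vdash\es Pxl:\es PxC}{\rn{Cut}_2}\\[14pt]
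\rul{\Gamma\vdash P:A\quad\Gamma,x:A,\Delta\vdash M:C\quad
     \Gamma,\es Px\Delta\sqsubseteq\Delta'\quad\Delta'\wf}
    {\Delta'\vdash\es PxM:C'}{\rn{Cut}_4}\\[12pt]
\text{where $C'=C$ if $C$ is a sort, and $C'=\es PxC$ otherwise}\\[4pt]
\hline
\end{array}
\]
\caption{The remaining typing rules of \PTSC}\label{fig:ptsc}
\end{figure}

The rest of this section is about \PTS{} only.

\begin{defi}[Saturated derivations]
A \PTS{} derivation is \emph{saturated} if each instance of \rn{var} or
\rn{app}, with conclusion $\Gamma\vdash v:V$ say, carries an extra premiss
$\Gamma\vdash V:s$, itself with a saturated derivation. We write $\vs$ and
$\mathsf{wf}^+$ for statements having such derivations.
\end{defi}

\begin{lem}[Sub-derivations]\label{lem:sub}
Consider a saturated derivation of $\Gamma\vs t:T$.
\begin{enumerate}
\item It contains a derivation of $\Gamma\wf^+$. Any derivation of
$\Gamma_1,x:U,\Gamma_2\wf^+$ contains one of $\Gamma_1\vs U:s$, and $x$ is
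then free neither in $U$ nor in the types of $\Gamma_1$.
\item Unless its last rule is \rn{sorted} or \Piwf, that rule has a premiss
$\Gamma\vs T:s$.
\item If $T$ is a product, then it can be written $\Pi x^U.V$ so that there
are proper sub-derivations of $\Gamma\vs\Pi x^U.V:s$ and of
$\Gamma,x:U\vs V:s'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every typing rule has a premiss with the same environment as its
conclusion, and $\mathsf{wf}$ statements come only from \rn{empty} and
\rn{extend}. For the last claim, an immediate induction shows that the free
variables of a typed term are declared in its environment.
(2) Inspect the rules.
(3) By (2), the last rule has a premiss $\Gamma\vs T:s$. Its derivation ends
with \Piwf{} followed by zero or more instances of $\rn{conv}_R$.
\end{proof}

Say that a substitution $\sigma$ \emph{takes $\Gamma$ to $\Delta$} if
$\Delta\wf^+$ and, for all $(x:U)\in\Gamma$, all $\Theta\supseteq\Delta$ and
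all sorts $s$,
\[
\Theta\vs U\sigma:s\quad\text{implies}\quad\Theta\vs x\sigma:U\sigma .
\]
By rule \rn{var}, this condition holds for $(x:U)$ whenever $x\sigma$ is a
variable declared in $\Delta$ with type $U\sigma$.

\begin{lem}[Substitution]\label{lem:subst}
If $\Gamma\vs t:T$ and $\sigma$ takes $\Gamma$ to $\Delta$, then
$\Delta\vs t\sigma:T\sigma$.
\end{lem}
\begin{proof}
By induction on the height of the derivation, for all $\sigma$ and $\Delta$.
For \rn{var}, the induction hypothesis on the extra premiss gives
$\Delta\vs T\sigma:s$, and the condition on $\sigma$ with $\Theta=\Delta$
concludes.

For any other rule, apply the induction hypothesis to the typing premisses
and then the same rule, using $(T\ms ux)\sigma=(T\sigma)\ms{u\sigma}x$ (with
$x$ chosen fresh) and the stability of $=_\beta$ under substitution. Only
the premisses of \Piwf{} and \PiR{} with environment $\Gamma,x:U$ need
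comment. By Lemma~\ref{lem:sub}(1) and the induction hypothesis,
$\Delta\vs U\sigma:s$, so $\Delta,x':U\sigma\wf^+$ for a fresh $x'$.
Redefine $\sigma$ at $x$ to be $x'$. As $x$ is not free in $U$ or in the
types of $\Gamma$, the new substitution takes $\Gamma,x:U$ to
$\Delta,x':U\sigma$, and we use it for that premiss.
\end{proof}

\begin{cor}\label{cor:pts}\hfill
\begin{enumerate}
\item Every statement derivable in \PTS{} has a saturated derivation.
\item \emph{(Weakening)} If $\Gamma\vp t:T$, $\Gamma\subseteq\Delta$ and
$\Delta\wf$, then $\Delta\vp t:T$.
\item Suppose that $\Gamma\vp t:T$, that $\Delta\wf$, and that for each
$(x:U)\in\Gamma$ we have $\Delta\vp x\sigma:U'$ for some $U'=_\beta U\sigma$.
Then $\Delta\vp t\sigma:T\sigma$.
\end{enumerate}
\end{cor}
\begin{proof}
Weakening for $\vs$ is Lemma~\ref{lem:subst} with the identity substitution.
We prove (1) by induction on the derivation; only the extra premisses have
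to be found. For \rn{var}, use Lemma~\ref{lem:sub}(1) and weakening. For
\rn{app}, we have $\Gamma\vs t:\Pi x^U.T$ and $\Gamma\vs u:U$, and
Lemma~\ref{lem:sub}(3) gives $\Gamma,x:U\vs T:s$. By weakening for $u$, the
substitution $\ms ux$ takes $\Gamma,x:U$ to $\Gamma$. Hence
$\Gamma\vs T\ms ux:s$.

So $\vs$ and $\vp$ coincide, which gives (2). In (3), $\sigma$ takes
$\Gamma$ to $\Delta$ by weakening and $\rn{conv}_R$, so
Lemma~\ref{lem:subst} applies.
\end{proof}

\section{Correspondence with \PTS}\label{sec:corr}

\subsection{Type preservation}

\begin{thm}[From \PTSC{} to \PTS]\label{th:down}\hfill
\begin{enumerate}
\item If $\Gamma\wf$ then $\pr\Gamma\wf$.
\item If $\Gamma\vdash M:A$ then $\pr\Gamma\vp\pr M:\pr A$.
\item If $\Gamma;B\vdash l:C$ then $\pr\Gamma\vp\pr B:s$ for some $s$, and
for all $\Theta\supseteq\pr\Gamma$ and all $v$,
\[
\Theta\vp v:\pr B\quad\text{implies}\quad\Theta\vp v\;\pr l:\pr C .
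\]
In particular, $\pr\Gamma,y:\pr B\vp y\;\pr l:\pr C$ for any fresh $y$.
\end{enumerate}
\end{thm}
\begin{proof}
By simultaneous induction on derivations. By Lemma~\ref{lem:proj},
$A\conv B$ implies $\pr A=_\beta\pr B$, so each shared rule projects to
itself. For \rn{Select} and $\rn{Cut}_3$, apply (3) for the list premiss
with $\Theta=\pr\Gamma$ and with $v=x$ or $v=\pr M$ respectively.

Next take the list rules other than $\rn{Cut}_2$. The sort required by (3)
comes from the induction hypothesis on a premiss. Let $v$ be given as in
(3), and weaken all projected premisses to $\Theta$.
\begin{itemize}
\item For \rn{axiom}, $v\;\pr\el=v$.
\item For \PiL, rule \rn{app} gives $v\;\pr M$ the type
$\pr B\ms{\pr M}x=\pr{\es MxB}$. Apply the hypothesis for $l$ to $v\;\pr M$.
\item For $\rn{Cut}_1$, apply the hypothesis for $l$ to $v$, and then that
for $l'$ to $v\;\pr l$.
\item For $\rn{conv}'_R$, convert the type of $v\;\pr l$.
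\item For $\rn{conv}_L$, convert the type of $v$ to $\pr A$, which has a
sort by the hypothesis for $l$, and then apply that hypothesis.
\end{itemize}

For $\rn{Cut}_2$ and $\rn{Cut}_4$, put $\Gamma_0=\pr{\Gamma,x:A,\Delta}$ and
$\sigma=\ms{\pr P}x$. By the induction hypothesis, $\Gamma_0$ and
$\pr{\Delta'}$ are well-formed, so $\sigma$ fixes $\pr A$ and the types of
$\pr\Gamma$. We check that $\Gamma_0$, $\pr{\Delta'}$ and $\sigma$ satisfy
the condition on declarations in Corollary~\ref{cor:pts}(3). If
$(z:U)\in\Gamma_0$ with $z\neq x$, the premiss
$\Gamma,\es Px\Delta\sqsubseteq\Delta'$ shows that $\pr{\Delta'}$ declares
$z$ with a type $\beta$-equal to $U\sigma$. In particular,
Corollary~\ref{cor:pts}(3) with the identity substitution turns
$\pr\Gamma\vp\pr P:\pr A$ into $\pr{\Delta'}\vp\pr P:\pr A$, which is the
condition for $x$.

For $\rn{Cut}_4$ we therefore get
$\pr{\Delta'}\vp\pr M\sigma:\pr C\sigma$, and $\pr C\sigma=\pr{C'}$ for both
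forms of $C'$. For $\rn{Cut}_2$ we get $\pr{\Delta'}\vp\pr B\sigma:s$. Now
let $\Theta\supseteq\pr{\Delta'}$ and $\Theta\vp v:\pr B\sigma$. The
induction hypothesis gives $\Gamma_0,y:\pr B\vp y\;\pr l:\pr C$ for a fresh
$y$. Apply Corollary~\ref{cor:pts}(3), with target $\Theta$ and with
$\sigma$ extended by $y\mapsto v$, to obtain
$\Theta\vp v\;(\pr l\sigma):\pr C\sigma$.
\end{proof}

\begin{thm}[From \PTS{} to \PTSC]\label{th:up}
If $\Gamma\wf$ in \PTS{} then $\emb\Gamma\wf$. Moreover, $\Gamma\vp t:T$ if
and only if $\emb\Gamma\vdash\emb t:\emb T$.
\end{thm}
\begin{proof}
The `if' direction follows from Theorem~\ref{th:down}, as $\pr{\emb t}=t$.
The rest is by induction on the height of a saturated derivation, which
exists by Corollary~\ref{cor:pts}(1). Put $\Delta=\emb\Gamma$. By
Lemma~\ref{lem:emb}, $U=_\beta T$ implies $\emb U\conv\emb T$, so each
shared rule is mapped to itself. For \rn{var}, the extra premiss gives
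$\Delta\vdash\emb T:s$, and then \rn{axiom} and \rn{Select} give
$\Delta\vdash x\;\el:\emb T$.

For \rn{app}, put $A=\emb U$, $B=\emb T$, $N=\emb u$ and $D=\emb{T\ms ux}$.
The induction hypothesis applies to the three premisses and to the
sub-derivations of Lemma~\ref{lem:sub}(1) and~(3). Together with
Lemma~\ref{lem:emb}, it gives $\Delta\vdash\emb t:\Pi x^A.B$,
$\Delta\vdash D:s''$ and
\[
\Delta\wf,\quad\Delta\vdash N:A,\quad\Delta\vdash\Pi x^A.B:s,\quad
\Delta,x:A\vdash B:s',\quad D\conv\es NxB .
\]
From these five facts, $\rn{Cut}_4$ gives $\Delta\vdash\es NxB:s'$. So, by
$\rn{conv}_L$ and \PiL, for all $l$ and $C$,
\begin{equation}\label{eq:dagger}
\Delta;D\vdash l:C\quad\text{implies}\quad\Delta;\Pi x^A.B\vdash N\cdot l:C .
\tag{$\dagger$}
\end{equation}
Rule \rn{axiom} gives $\Delta;D\vdash\el:D$. Hence~\eqref{eq:dagger} and
$\rn{Cut}_3$ give $\Delta\vdash\emb t\;(N\cdot\el):D$.
\end{proof}

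In particular, $T$ is inhabited in $\Gamma$ if and only if $\emb T$ is
inhabited in $\emb\Gamma$: the two systems are logically equivalent.

The embedding used in~\cite{LDM11} is not Gentzen's but
Prawitz's~\cite{Pra65}. Although we have no need of it, the same argument
shows that it too preserves typing. Call variables and applications
\emph{neutral}. The translation $\Pz$ commutes with sorts, products and
abstractions, and $\Pz(t)=\Pz_{\el}(t)$ for neutral $t$, where
\[
\Pz_l(x)=x\;l,\qquad\Pz_l(t\;u)=\Pz_{\Pz(u)\cdot l}(t),\qquad
\Pz_l(t)=\Pz(t)\;l\ \text{ if $t$ is not neutral.}
\]

\begin{prop}
If $\Gamma\vp t:T$ then $\Pz(\Gamma)\vdash\Pz(t):\Pz(T)$.
\end{prop}
\begin{proof}
Induction on $t$, with rules \rn{B2}, \rn{B3}, \rn{A1} and \rn{A2}, gives
$\emb t\to^*\Pz(t)$ and $\emb t\;l\to^*\Pz_l(t)$. So the conversions used in
Theorem~\ref{th:up} also hold for $\Pz$. We repeat its induction with one
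more claim: $\Pz(\Gamma);\Pz(T)\vdash l:C$ implies
$\Pz(\Gamma)\vdash\Pz_l(t):C$.

If $t$ is not neutral, the last rule is shared and is mapped to itself, and
the new claim follows by $\rn{Cut}_3$. If $t$ is neutral, then $\Pz(T)$ has
a sort by Lemma~\ref{lem:sub}(2) and the induction hypothesis, so by
\rn{axiom} it is enough to prove the new claim. For \rn{var}, use
\rn{Select}. For \rn{app}, use~\eqref{eq:dagger} and then the claim for the
function. For $\rn{conv}_R$ with premiss $t:U$, the type $\Pz(U)$ likewise
has a sort; use $\rn{conv}_L$ and then the claim for that premiss.
\end{proof}

\subsection{Equivalence of Strong Normalisation}

\begin{thm}\label{th:main}
For every specification $(\mathcal S,\mathcal A,\mathcal R)$, the \PTSC{} is
strongly normalising if and only if the \PTS{} is. In that case, all
typable lists are SN as well.
\end{thm}
\begin{proof}
Suppose that the \PTSC{} is strongly normalising and that $\Gamma\vp t:T$.
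By Theorem~\ref{th:up}, $\emb t$ is typable and hence SN. By
Lemma~\ref{lem:emb}, $t$ is SN.

Suppose that the \PTS{} is strongly normalising. We show, by induction on a
\PTSC{} typing derivation, that the term or list $E$ it types is SN. If the
last rule is a conversion rule, then $E$ is typed by a premiss and we are
done. Otherwise each part of $E$ is typed by a premiss, except for the
annotation $A$ in \PiR, which is a part of the product typed by a premiss.
So all parts of $E$ are SN. By Theorem~\ref{th:down}, $\pr E$ is typable in
the \PTS{} if $E$ is a term, and $y\;\pr E$ is typable if $E$ is a list. So
$\pr E$ is SN, and Theorem~\ref{th:key} shows that $E$ is SN.
\end{proof}

\section*{Conclusion and Further Work}

Theorems~\ref{th:down}, \ref{th:up} and~\ref{th:main} establish the
correspondence between \PTSC{} and \PTS{} without ever typing a reduct.
Confluence and Subject Reduction for \PTSC{} remain of interest in their own
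right, and we have not reproved them; the correspondence can be obtained
before either.

The proof of Theorem~\ref{th:key} also shows where the shape of the rules
matters. Whenever a right-hand side builds a new sub-expression below its
root, that root is not a closure, so~\eqref{eq:star} bounds the new
sub-expression. A rule composing two substitutions would break this
property. It would be interesting to know which restricted forms of
composition admit an equally local argument.

\end{document}
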